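# The Clifford–Fourier kernel in every dimension: an explicit formula, sharp bounds, and the exact range of Pitt's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Rodrigues-type formula for the fractional Clifford–Fourier kernel in every dimension $m\ge3$. From it we derive a sharp pointwise bound, uniform in the fractional parameter, and the leading asymptotics. This solves the problem of bounding the kernel in odd dimensions and improves the known bounds in even dimensions. We then determine all power-weighted $L^r\to L^q$ inequalities, $1<r\le q<\infty$, for the Clifford–Fourier transform. In particular, the Hausdorff–Young inequality fails for every $1<r<2$.

## 1. Introduction

Let $m\ge3$ and $\lambda=(m-2)/2$. Functions take values in the complex Clifford algebra with relations $e_je_k+e_ke_j=-2\delta_{jk}$. We use the Hermitian norm for which its standard basis is orthonormal. Put
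$$\Gamma_y=-\sum_{j<k}e_je_k(y_j\partial_{y_k}-y_k\partial_{y_j}),\qquad K^p(x,y)=e^{ip\Gamma_y}e^{-i(x,y)},$$
$$\mathcal F_pf(y)=(2\pi)^{-m/2}\int_{\mathbb R^m}K^p(x,y)f(x)\,dx .$$
The Clifford–Fourier transforms of Brackx, De Schepper and Sommen [1] are $\mathcal F_{\pm\pi/2}$. We write
$$z=|x||y|,\qquad u=(x,y)=z\cos\theta,\qquad v=|x\wedge y|=z\sin\theta,\qquad x\wedge y=v\omega ,$$
where $x\wedge y=(xy-yx)/2$. For $v>0$ we have $\omega^2=-1$, and $|c+d\omega|^2=|c|^2+|d|^2$ for $c,d\in\mathbb C$.

### Previous results

*Even dimensions.* De Bie and Xu [2] wrote $K^{\pi/2}$ as a finite sum of Bessel functions and proved $|K^{\pi/2}|\le C(1+|x|)^\lambda(1+|y|)^\lambda$. The fractional kernels were computed by De Bie and De Schepper [3], and by Craddock and Hogan [4] using wave equations on spheres. De Martino and Xu [5] recently proved $|K^{\pi/2}|\le C(\sin\theta)^{-\lambda}$, without addressing optimality.

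*Odd dimensions.* The paper [2] gives a Bessel–Gegenbauer series, a recursion in $m$, and an integral for $m=3$. Constales, De Bie and Lian [6] found the kernel in the Laplace domain for all $m$ and $p$. They inverted it explicitly for even $m$. For odd $m$ and $p=\pi/2$ they obtained integrals containing the exponentially large factors $e^{\pm u}$. These formulas have not yielded an analogue of the even-dimensional bound, and the difficulty is recorded in [7, 8]. For the special value $p=\pi$, the bound $C(1+z)$ is proved in [9].

*Weighted inequalities.* Pitt's inequality is known in $L^2$ [10]. I know of no earlier determination of its $L^r\to L^q$ range.

### New results

The operator $\Gamma_y$ has real coefficients and integer spectrum. Hence $K^p$ is $2\pi$-periodic in $p$, and $K^{-p}(x,y)$ is the complex conjugate of $K^p(-x,y)$. It therefore suffices to consider $0\le p\le\pi$.

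Define the even entire function
$$B_\nu(\zeta)=\sqrt{\pi/2}\;\zeta^{1/2-\nu}J_{\nu-1/2}(\zeta).$$
For $0<s<2$ put
$$\sigma=\sqrt{s(2-s)},\qquad g_\nu(s)=\sigma^{2\nu-1}B_\nu(v\sigma),\qquad h_\nu(s)=e^{-iu(1-s)}g_\nu(s).$$
The Riemann–Liouville operators are
$$I^\mu h(s)=\frac1{\Gamma(\mu)}\int_0^s(s-s')^{\mu-1}h(s')\,ds',\qquad D^\mu=\frac{d^k}{ds^k}I^{k-\mu},$$
where $k\ge0$ is any integer larger than $\operatorname{Re}\mu$. Complex powers take their principal values.

**Theorem 1 (formula).** *Let $0<p<\pi$ and $S=1-\cos p$. For every $m\ge3$,*
$$K^p(x,y)=e^{i\lambda p}\Big[\sin p\;D^\lambda h_\lambda-i\lambda D^{\lambda-1}h_\lambda+(x\wedge y)D^\lambda h_{\lambda+1}\Big](S).\tag{1}$$
*For even $m$ these are ordinary derivatives. For $m=2n+3$ the functions $h_\lambda,h_{\lambda+1}$ are entire, and*
$$K^p=e^{i\lambda p}\Bigg[\cos\frac p2\;e^{-iu}+\int_0^S\frac{\sin p\;h_\lambda^{(n+1)}(s)-i\lambda h_\lambda^{(n)}(s)+(x\wedge y)h_{\lambda+1}^{(n+1)}(s)}{\sqrt{\pi(S-s)}}\,ds\Bigg].\tag{2}$$
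*Finally, for every $m\ge3$,*
$$K^{\pi/2}=i^\lambda\sum_{j\ge0}\frac{(-iu)^j}{j!}\Big[\gamma_jB_{\frac{\lambda+j}2}(v)+i\gamma_{j+1}B_{\frac{\lambda+j+1}2}(v)+\gamma_j\,(x\wedge y)B_{\frac{\lambda+j+2}2}(v)\Big],\tag{3}$$
*where $\gamma_j$ is the value at $\mu=\lambda$ of the entire function $\gamma_j(\mu)=2^{(j-\mu)/2-1}\,\Gamma(\frac{j-\mu}2)/\Gamma(-\mu)$.*

The series (3) terminates exactly when $m$ is even, and it is then the Bessel sum of [2], rederived in [6].

**Theorem 2 (size and asymptotics).** *Let $m\ge3$ and $w=v|\sin p|$.*

**(a)** *There is a constant $C_m$ such that, for all real $p$ and all $x,y$,*
$$|K^p(x,y)|\le C_m\Lambda^\lambda,\qquad \Lambda=\frac{1+|u|\sin^2p+w|\cos p|+\sqrt w}{1+w}.\tag{4}$$
*In particular,*
$$|K^p(x,y)|\le C'_m\Big(\frac{1+z}{1+v}\Big)^\lambda\le C'_m\min\Big(1+z,\frac1{\sin\theta}\Big)^\lambda.\tag{5}$$

**(b)** *Fix $0<p<\pi$. Uniformly for $X:=|u|/(1+v)\ge1$,*
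$$K^p=e^{i\lambda p}(iu\sin^2p)^\lambda e^{-iu\cos p}\big[B_\lambda(w)+\sin p\,(x\wedge y)B_{\lambda+1}(w)\big]+O(X^{\lambda-1/2}).\tag{6}$$
*Consequently $|K^p|\asymp X^\lambda$ whenever $X$ is sufficiently large.*

**(c)** *Fix $p,\theta\in(0,\pi)$. As $z\to\infty$,*
$$K^p=e^{i\lambda p}\sum_\pm e^{\mp i\pi\lambda/2}\Big(\frac{i\sin(p\pm\theta)}{\sin\theta}\Big)^\lambda e^{-iz\cos(p\pm\theta)}\,\frac{1\mp i\omega}2+o(1).\tag{7}$$

By (b), the exponent $\lambda$ is optimal in both $(1+z)^\lambda$ and $(\sin\theta)^{-\lambda}$, for every $p\notin\pi\mathbb Z$. Along a ray as in (c),
$$|K^p|^2\to\frac{|\sin(p+\theta)|^{2\lambda}+|\sin(p-\theta)|^{2\lambda}}{2\sin^{2\lambda}\theta},\qquad \Lambda\to\frac{\max_\pm|\sin(p\pm\theta)|}{\sin\theta}.$$
So (4) has the exact order on every such ray, except possibly when $p=\theta=\pi/2$. There (3) gives $v^{\lambda/2}|K^{\pi/2}|\to|\gamma_0|$, and $\gamma_0\ne0$ unless $4\mid m$.

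**Corollary.** *In every dimension $m\ge3$, the kernel $K^\pi$ is bounded. For every polynomial $P$ with rational coefficients, the kernel $e^{i\frac\pi2P(\Gamma_y)}e^{-i(x,y)}$ satisfies (5), with a constant depending on $m$ and $P$.*

Indeed, $\Lambda=1$ when $p=\pi$. The function $k\mapsto e^{i\pi P(k)/2}$ is periodic on $\mathbb Z$, so it is a finite linear combination of characters $e^{ipk}$. In odd dimensions, [9] bounds these generalized kernels only under parity restrictions on $P$.

**Theorem 3 (Pitt's inequality).** *Let $m\ge3$, $1<r\le q<\infty$, $\alpha,\beta\in\mathbb R$ and $p=\pm\pi/2$. The inequality*
$$\big\||y|^{-\beta}\mathcal F_pf\big\|_q\le C\big\||x|^\alpha f\big\|_r\tag{8}$$
*holds for all bounded $f$ with compact support in $\mathbb R^m\setminus\{0\}$ if and only if*
$$\beta-\alpha=m\Big(\frac1q-\frac1{r'}\Big),\qquad 0\le\alpha<\frac m{r'},\qquad\beta\ge0,\tag{9}$$
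*and*
$$\alpha+\beta\ge(m-2)\Big(\frac1r-\frac1q\Big).\tag{10}$$
*These conditions are sufficient for every real $p$.*

The conditions (9) are those of the classical Pitt inequality, and (10) is an additional obstruction. Taking $\alpha=\beta=0$ shows that $\mathcal F_{\pm\pi/2}$ is unbounded from $L^r$ to $L^{r'}$ for every $1<r<2$. Necessity is claimed only for $p=\pm\pi/2$.

### Standard facts

We use the following properties of Bessel functions [11, Chapter 10]:
$$B_\nu(0)=\frac{\sqrt\pi}{2^\nu\Gamma(\nu+\frac12)},\qquad B_\nu'=-\zeta B_{\nu+1},\qquad(\zeta^{2\nu+1}B_{\nu+1})'=\zeta^{2\nu}B_\nu.\tag{11}$$
For $\nu>0$ and $\zeta\ge1$, Hankel's expansion gives
$$B_\nu(\zeta)=\tfrac12\zeta^{-\nu}\sum_\pm e^{\pm i(\zeta-\pi\nu/2)}a_\nu^\pm(\zeta),\qquad(\zeta\partial_\zeta)^k(a_\nu^\pm-1)=O(\zeta^{-1})\quad(k\ge0).\tag{12}$$
In particular, $|B_\nu^{(k)}(\zeta)|\le C_{\nu,k}(1+\zeta)^{-\nu}$ for $\zeta\ge0$.

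The operator $\Gamma_y$ is self-adjoint on $L^2(\mathbb S^{m-1})$ and commutes with radial functions. It preserves the spherical harmonics of degree $n$, and its eigenvalues there lie in $\{-n,\,n+2\lambda\}$; see [2, §2].

## 2. Proof of Theorem 1

As in [4], we reduce to a wave equation on the sphere. We solve it by the classical method of spherical means, in a form that does not depend on the parity of $m$.

Fix $x$ and $|y|>0$. Expand $e^{-i(x,y)}=\sum_nf_n(\eta)$ in spherical harmonics of $\eta=y/|y|$. The series converges in $C^\infty(\mathbb S^{m-1})$. Define
$$W(1-\cos\phi)=\sum_{n\ge0}\frac{\sin(n+\lambda)\phi}{n+\lambda}\,f_n(\eta),\qquad0\le\phi\le\pi.$$
Both $W$ and $\Gamma_yW$ are absolutely continuous on $[0,2]$, smooth on $(0,2)$, and zero at $0$. Since $(\Gamma_y-\lambda)^2f_n=(n+\lambda)^2f_n$,
$$K^p=e^{i\lambda p}\sum_ne^{ip(\Gamma_y-\lambda)}f_n=e^{i\lambda p}\big[\sin p\;W'-i\lambda W+i\Gamma_yW\big](S).\tag{13}$$

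Now average the plane wave over the points $\eta\cos\phi+\xi\sin\phi$, where $\xi$ runs over the unit vectors orthogonal to $\eta$. Poisson's integral evaluates this average directly, and the Funk–Hecke formula evaluates it term by term. The result is
$$e^{-iu\cos\phi}\frac{B_\lambda(v\sin\phi)}{B_\lambda(0)}=\sum_n\frac{C_n^\lambda(\cos\phi)}{C_n^\lambda(1)}f_n(\eta).$$
The Dirichlet–Mehler formula [11, 18.10.1] states that
$$B_\lambda(0)\sin^{2\lambda-1}\!\phi\;\frac{C_n^\lambda(\cos\phi)}{C_n^\lambda(1)}=\frac1{\Gamma(\lambda)}\int_0^\phi(\cos\psi-\cos\phi)^{\lambda-1}\cos\big((n+\lambda)\psi\big)\,d\psi.$$
Multiply by $f_n$, sum over $n$, and substitute $s=1-\cos\phi$, $s'=1-\cos\psi$. This gives
$$h_\lambda=I^\lambda W'.\tag{14}$$
Hence $W'=D^\lambda h_\lambda$ and $W=D^{\lambda-1}h_\lambda$.

Directly from the definition, $\Gamma_yu=x\wedge y$. Since $v^2=z^2-u^2$, also $\Gamma_yv^2=-2u\,(x\wedge y)$. By (11),
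$$\Gamma_yg_\lambda=u\,(x\wedge y)g_{\lambda+1},\qquad g_{\lambda+1}'=(1-s)g_\lambda.$$
Therefore
$$i\Gamma_yh_\lambda=(x\wedge y)\big[(1-s)h_\lambda+iuh_{\lambda+1}\big]=(x\wedge y)h_{\lambda+1}'.$$
Apply $i\Gamma_y$ to (14) and integrate from $0$, using $h_{\lambda+1}(0)=0$. We get $(x\wedge y)h_{\lambda+1}=I^\lambda(i\Gamma_yW)$, that is, $i\Gamma_yW=(x\wedge y)D^\lambda h_{\lambda+1}$. Substitution in (13) proves (1).

Next let $\lambda=n+\frac12$. Then $h_\lambda$ and $h_{\lambda+1}$ are entire and vanish at $0$ to orders $n$ and $n+1$. By (11), $h_\lambda^{(n)}(0)=\sqrt{\pi/2}\,e^{-iu}$. Formula (2) now follows from (1), by repeated use of
$$(I^{1/2}h)'=I^{1/2}h'+h(0)/\sqrt{\pi s}$$
and the identity $\sin p/\sqrt{2S}=\cos(p/2)$.

For (3) we use Sonine's first finite integral [11, §10.22]:
$$\int_0^1(1-s)^{2c-1}g_\nu(s)\,ds=2^{c-1}\Gamma(c)B_{\nu+c}(v),\qquad\nu>0,\ \operatorname{Re}c>0.$$
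Expanding the exponential in $h_\nu$ gives, for $\operatorname{Re}\mu<0$,
$$D^\mu h_\nu(1)=\sum_{j\ge0}\frac{(-iu)^j}{j!}\gamma_j(\mu)B_{\nu+(j-\mu)/2}(v).\tag{15}$$
The left side is entire in $\mu$, because $h_\nu$ is integrable and is smooth near $1$.

The power series of $B_c$ gives $|B_c(v)|\le e^{v^2/4}|B_c(0)|$ for $\operatorname{Re}c\ge\frac12$. By (11) and Stirling's formula, $\gamma_j(\mu)B_{\nu+(j-\mu)/2}(v)$ is therefore bounded in $j$, locally uniformly in $\mu$. So the right side is entire too, and (15) holds for all $\mu$. Insert it in (1) and use $-\lambda\gamma_j(\lambda-1)=\gamma_{j+1}(\lambda)$. This proves (3). ∎

## 3. Proof of Theorem 2

**Lemma.** *Let $[S-\varepsilon,S+\varepsilon]\subset(0,2)$, $\xi\in\mathbb R$ and $\varphi\in C_c^\infty(-1,1)$. Put $H(s)=e^{i\xi(s-S)}\varphi((s-S)/\varepsilon)$. Let $\|\varphi\|$ be the $C^k$ norm, for an integer $k>\mu+1$. Then*
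$$|D^\mu H(S)|\le C_\mu\|\varphi\|\,(|\xi|+\varepsilon^{-1})^\mu\qquad(\mu\ge0),\tag{16}$$
$$|D^\mu H(S)-(i\xi)^\mu\varphi(0)|\le C_\mu\|\varphi\|\,\varepsilon^{-1/2}(|\xi|+\varepsilon^{-1})^{\mu-1/2}\qquad(\mu\ge\tfrac12).\tag{17}$$
*Also $|D^{-1/2}H(S)|\le2\varepsilon^{1/2}\|\varphi\|_\infty$.*

*Proof.* On such functions $D^\mu$ is a Fourier multiplier:
$$D^\mu H(S)=\frac1{2\pi}\int\big(i(\xi+\tau/\varepsilon)\big)^\mu\hat\varphi(\tau)\,d\tau,\qquad\hat\varphi(\tau)=\int e^{-i\tau s}\varphi(s)\,ds.$$
Since $|\hat\varphi(\tau)|\lesssim\|\varphi\|(1+|\tau|)^{-k}$, this gives (16). For (17), use also
$$|(i(\xi+\eta))^\mu-(i\xi)^\mu|\lesssim|\eta|^{1/2}(|\xi|+|\eta|)^{\mu-1/2}.$$
This follows from the mean value theorem if $|\eta|\le|\xi|/2$, and from the triangle inequality otherwise. The last assertion is immediate from $D^{-1/2}=I^{1/2}$. ∎

By symmetry and continuity in $p$, we may assume $0<p<\pi$. Put
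$$t=\sin p,\qquad G=t\,g_\lambda+(x\wedge y)g_{\lambda+1}.$$
Since $S(2-S)=t^2$, we have $\min(S,2-S)\ge t^2/2$. Since $|(\sigma^2)'|\le2$, we have $t^2/2\le\sigma^2\le3t^2/2$ when $|s-S|\le t^2/4$.

Fix $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$. For $0<\varepsilon\le t^2/4$ let $\chi_\varepsilon(s)=\chi((s-S)/\varepsilon)$. Inserting $1=\chi_\varepsilon+(1-\chi_\varepsilon)$ in (1) gives
$$e^{-i\lambda p}K^p=e^{-iu\cos p}(N_1-i\lambda N_2)+R,\tag{18}$$
where
$$N_1=D^\lambda\big[e^{iu(s-S)}\chi_\varepsilon G\big](S),\qquad N_2=D^{\lambda-1}\big[e^{iu(s-S)}\chi_\varepsilon g_\lambda\big](S).$$
If $h$ is integrable and vanishes near $S$, then $D^\mu h(S)=\Gamma(-\mu)^{-1}\int_0^S(S-s)^{-\mu-1}h(s)\,ds$. Thus $R=0$ for even $m$, and in all cases
$$|R|\lesssim\int_0^{S-\varepsilon/2}\frac{A(s)\,ds}{(S-s)^{\lambda+1}},\qquad A(s)=\frac{(t+S-s)\sigma^{2\lambda-1}}{(1+v\sigma)^\lambda}+\frac{v\sigma^{2\lambda+1}}{(1+v\sigma)^{\lambda+1}}.\tag{19}$$

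### Proof of (a)

In this part all constants depend only on $m$. Choose
$$Q=1+w|\cos p|+\sqrt w,\qquad\varepsilon=\frac{t^2}{4Q},\qquad M=\frac{t^{2\lambda}}{(1+w)^\lambda}.$$

*The local terms.* For $|\tau|\le1$ put $\psi(\tau)=\sigma(S+\varepsilon\tau)/t$. Then $\psi\asymp1$ and
$$\psi(\tau)^2=1+\frac{\cos p}{2Q}\,\tau-\frac{t^2}{16Q^2}\,\tau^2.$$
We have $(1+w)|\cos p|\le Q$ and $1+w\le Q^2$. So each derivative of $\psi$ of positive order is $O((1+w)^{-1})$. It follows that
$$g_\nu(S+\varepsilon\tau)=t^{2\nu-1}\psi^{2\nu-1}B_\nu(w\psi)$$
is $O(t^{2\nu-1}(1+w)^{-\nu})$ in each $C^k[-1,1]$.

Hence the amplitudes $\varphi$ in $N_1$ and $N_2$ have norms $O(M)$ and $O(M/t)$. The Lemma and the inequality $1/t\le\varepsilon^{-1/2}$ give
$$|N_1|\lesssim M(|u|+\varepsilon^{-1})^\lambda,\qquad|N_2|\lesssim M(|u|+\varepsilon^{-1})^{\lambda-1/2}.\tag{20}$$
When $\lambda=\frac12$, the second bound uses the last assertion of the Lemma. Both terms are $O(\Lambda^\lambda)$, since $M(|u|+\varepsilon^{-1})^\lambda\le(4\Lambda)^\lambda$.

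*The remainder.* We claim that
$$|R|\lesssim\Big(\frac Q{1+w}\Big)^\lambda.\tag{21}$$
Where $S-s\le t^2/4$ we have $A\lesssim M$. This part of (19) is $O(M\varepsilon^{-\lambda})$, as required. It remains to integrate over $0<s<S-t^2/4$.

Suppose first that $p\le2\pi/3$. Then $S\le3/2$ and $S\le2t^2$. On the remaining range, $S-s\asymp t^2$ and $\sigma\asymp\sqrt s\lesssim t$. Since $\sigma/(1+v\sigma)$ increases with $\sigma$,
$$A(s)\lesssim t\sigma^{\lambda-1}\Big(\frac\sigma{1+v\sigma}\Big)^\lambda\lesssim\frac{t^{\lambda+1}s^{(\lambda-1)/2}}{(1+w)^\lambda}.$$
The contribution to (19) is at most a constant times
$$\frac{t^{-\lambda-1}}{(1+w)^\lambda}\int_0^{2t^2}s^{(\lambda-1)/2}\,ds\lesssim(1+w)^{-\lambda}.$$

Suppose now that $p>2\pi/3$. Then $Q\asymp1+w$, so a bound $O(1)$ suffices. For $s\le1$ we have $S-s\ge\frac12$ and $A\lesssim1$. For $1\le s\le S-t^2/4$ put $\varrho=\sqrt{2-s}$. Since $2-S\le t^2$, we have $S-s\asymp\varrho^2$, $\sigma\asymp\varrho$ and $\varrho\ge t/2$. The contribution is at most a constant times
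$$\int_{t/2}^1\Big(\frac t{\varrho^2}+1+\frac v{(1+v\varrho)^{\lambda+1}}\Big)d\varrho\lesssim1.$$

This proves (21), and hence (4). Finally, $Q\le2(1+w)$ and $t/(1+vt)\le1/(1+v)$. Thus
$$\Lambda\le2+\frac{|u|}{1+v}\le\frac{3(1+z)}{1+v},$$
which gives (5).

### Proof of (b)

Keep the same $\varepsilon$, and let constants depend on $p$. Then $M\asymp(1+v)^{-\lambda}$ and $\varepsilon^{-1}\lesssim1+v\le|u|$. By (17), (20) and (21),
$$N_1=(iu)^\lambda G(S)+O(X^{\lambda-1/2}),\qquad N_2=O(X^{\lambda-1/2}),\qquad R=O(1).$$
Since $\lambda\ge\frac12$ and $G(S)=t^{2\lambda}[B_\lambda(w)+t(x\wedge y)B_{\lambda+1}(w)]$, this proves (6).

The bracket has squared norm $B_\lambda(w)^2+w^2B_{\lambda+1}(w)^2$. This never vanishes, because $B_\lambda(0)>0$ and $J_{\lambda-1/2}$, $J_{\lambda+1/2}$ have no common positive zero. By (12) it is asymptotic to $w^{-2\lambda}$. So the main term of (6) has norm comparable to $X^\lambda$.

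### Proof of (c)

Now $p$ and $\theta$ are fixed and $v\to\infty$. Take $\varepsilon=v^{-2/3}$ in (18). Since $A\lesssim v^{-\lambda}\sigma^{\lambda-1}$, estimate (19) gives $R=O((v\varepsilon)^{-\lambda})=o(1)$.

In each $C^k[-1,1]$,
$$v\sigma(S+\varepsilon\tau)=w+v\varepsilon\tau\cot p+O(v^{-1/3}).$$
By (12), therefore,
$$G(S+\varepsilon\tau)=\Big(\frac tv\Big)^\lambda\sum_\pm e^{\pm i(w-\pi\lambda/2)}e^{\pm iv\varepsilon\tau\cot p}\Big(\frac{1\mp i\omega}2+o(1)\Big),$$
with $o(1)$ understood in each $C^k[-1,1]$. Apply (17) to the two terms, with frequencies
$$\xi_\pm=u\pm v\cot p=\frac vt\cdot\frac{\sin(p\pm\theta)}{\sin\theta}.$$
The error in (17) contributes $O((v\varepsilon)^{-1/2})=o(1)$ to $N_1$. The same decomposition of $g_\lambda$, together with the Lemma, gives $N_2=O(v^{-1/2})$. Since $-u\cos p\pm w=-z\cos(p\pm\theta)$, we obtain (7). ∎

## 4. Proof of Theorem 3

We use the interpolation theorems of Marcinkiewicz and Stein, and the Littlewood–Paley inequality; see [12].

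For rapidly decreasing $f$ we have $\mathcal F_pf=e^{ip\Gamma_y}\hat f$, where $\hat f$ now denotes the unitary Fourier transform. So $\mathcal F_p$ is an $L^2$ isometry. Moreover, on each sphere centred at $0$, the function $\mathcal F_pf$ depends only on the restriction of $\hat f$ to that sphere, and has the same $L^2$ norm there.

### 4.1. Reformulation

Put $a=1/r'$ and $b=1/q$, so that $a,b>0$ and $a+b\le1$. Since $K^p(cx,y)=K^p(x,cy)$ for $c>0$, dilating $f$ shows that (8) requires
$$ma-\alpha=mb-\beta=:\kappa.$$
Let $d^\times x=|x|^{-m}dx$, and write $L^r_\times$ for the corresponding spaces. With $g=|x|^{m-\kappa}f$, inequality (8) says that
$$T_\kappa g(y)=\int z^\kappa K^p(x,y)g(x)\,d^\times x$$
is bounded from $L^r_\times$ to $L^q_\times$. Conditions (9) and (10) become
$$0<\kappa\le\min\big(ma,\ mb,\ \ell(a,b)\big),\qquad\ell(a,b)=(m-1)(a+b)-\lambda.\tag{22}$$

### 4.2. Two estimates with $\alpha=0$

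Let $p$ be arbitrary and $1<r<2$. Put $b(a)=(\lambda+a)/(m-1)$, so that $a<b(a)<\frac12$. We claim that
$$\big\||y|^{ma}\mathcal F_pf\big\|_{L^q_\times}\lesssim\|f\|_r\qquad\text{for }b=b(a)\text{ and for }b=1-a.\tag{23}$$

*The case $b=b(a)$.* Let $\Omega=\{1\le|y|\le2\}$ and $q_0=(m-1)/\lambda>2$. By (5), the functions $K^p(x,\cdot)$ are uniformly bounded in the normable space $L^{q_0,\infty}(\Omega)$. Hence $\mathcal F_p$ maps $L^1$ to $L^{q_0,\infty}(\Omega)$.

Marcinkiewicz interpolation with the $L^2$ bound gives $\|\mathcal F_pf\|_{L^q(\Omega)}\lesssim\|f\|_r$ for $b=b(a)$. By dilation,
$$\big\||y|^{ma}\mathcal F_pf\big\|_{L^q_\times(2^j\Omega)}\lesssim\|f\|_r\qquad(j\in\mathbb Z).$$
Let $\Delta_j$ be smooth Littlewood–Paley multipliers whose symbols equal $1$ on $2^j\Omega$. Then $\mathcal F_pf=\mathcal F_p\Delta_jf$ on $2^j\Omega$. Since $r<2<q$, the left side of (23) is at most a constant times
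$$\Big(\sum_j\|\Delta_jf\|_r^q\Big)^{1/q}\le\Big(\sum_j\|\Delta_jf\|_r^2\Big)^{1/2}\le\Big\|\Big(\sum_j|\Delta_jf|^2\Big)^{1/2}\Big\|_r\lesssim\|f\|_r.$$

*The case $b=1-a$, that is, $q=r$.* We follow the classical proof of Paley's inequality. Put
$$Uf(\rho)=\rho^m\|\hat f(\rho\,\cdot)\|_{L^2(\mathbb S^{m-1})},$$
and give $(0,\infty)$ the measure $\rho^{-m-1}d\rho$. The sublinear operator $U$ has weak type $(1,1)$, because $Uf(\rho)\lesssim\rho^m\|f\|_1$. It has strong type $(2,2)$ by Plancherel's theorem. So it has strong type $(r,r)$. Since
$$\|\mathcal F_pf(\rho\,\cdot)\|_{L^r(\mathbb S^{m-1})}\lesssim\|\mathcal F_pf(\rho\,\cdot)\|_{L^2(\mathbb S^{m-1})}=\rho^{-m}Uf(\rho),$$
estimate (23) follows.

### 4.3. Sufficiency

Let $\vartheta$ be smooth, with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. Let $T_\kappa^\infty$ have kernel $\vartheta(z)z^\kappa K^p$. The kernel of $T_\kappa-T_\kappa^\infty$ is $O(z^\kappa\mathbf 1_{z\le2})$. For $\kappa>0$ this is bounded, and its integral in either variable against $d^\times$ is bounded. Hence $T_\kappa-T_\kappa^\infty$ maps $L^r_\times$ to $L^q_\times$ whenever $\kappa>0$ and $r\le q$.

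Call $(a,b,\kappa)$ *good* if $T_\kappa^\infty:L^r_\times\to L^q_\times$ is bounded. The good set has three properties.

1. **It is convex.** This is Stein interpolation in $\kappa$, since a factor $z^{i\tau}=|x|^{i\tau}|y|^{i\tau}$ does not change operator norms.
2. **It is stable under decreasing $\kappa$.** For $\delta>0$, the function $z^{-\delta}\vartheta(2z)$ is a Schwartz function of $\log z$. It is therefore an integrable superposition of the functions $z^{i\tau}$, and it equals $z^{-\delta}$ on the support of $\vartheta$.
3. **It is symmetric in $a$ and $b$.** By (1), $K^p=k_1(u,v)+(x\wedge y)k_2(u,v)$ with scalar $k_1,k_2$. Left multiplication by $x\wedge y=-y\wedge x$ is skew-adjoint. So the adjoint of $T_\kappa^\infty$ is its complex conjugate, and duality applies.

By (5), $(0,0,-\lambda)$ is good. By the $L^2$ bound, $(\frac12,\frac12,\frac m2)$ is good. Together with (23) and convexity, this shows that $(a,b,ma)$ is good whenever $0<a\le\frac12$ and $b(a)\le b\le1-a$.

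Now assume (22). By property 3 we may take $a\le b$, so $a\le\frac12$. If $b\ge b(a)$, property 2 finishes the proof.

If $b<b(a)$, put
$$c=\frac{\lambda}{(m-1)b-a}>1.$$
Then $0<ca\le\frac12$, $cb=b(ca)$ and $\ell(ca,cb)=mca$. Thus $(ca,cb,\ell(ca,cb))$ is good. The function $\ell$ is affine and $\ell(0,0)=-\lambda$, so $(a,b,\ell(a,b))$ is good by convexity. Property 2 again finishes the proof.

### 4.4. Necessity

By symmetry we may take $p=\pi/2$. Write $K=K^{\pi/2}$, and assume that $T_\kappa$ is bounded.

*The condition $\kappa>0$.* If $\int f\ne0$, then $\mathcal F_pf$ is bounded away from zero near the origin. So $|y|^{-\beta}$ must be locally in $L^q$, which means $\kappa>0$.

For the other conditions we use (6). When $u\ge1+v$, it reads
$$e^{-i\pi\lambda}K=u^\lambda\big[B_\lambda(v)+(x\wedge y)B_{\lambda+1}(v)\big]+O(X^{\lambda-1/2}).\tag{24}$$

*The condition $\kappa\le\ell(a,b)$.* Choose $\eta>0$ such that $B_\lambda>0$ on $[0,8\eta]$. For large $N$ let
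$$E=\{x:1\le|x|\le2,\ \angle(x,e_1)\le\eta/N\},\qquad F=NE.$$
Both sets have $d^\times$-measure comparable to $N^{1-m}$. On $E\times F$ we have $v\le8\eta$ and $u\asymp N$. By (24), the scalar part of $e^{-i\pi\lambda}K$ has real part $\gtrsim N^\lambda$ there. Testing on $\mathbf 1_E$ gives
$$\|T_\kappa\|\gtrsim N^{\kappa+\lambda-(m-1)(a+b)}.$$
Letting $N\to\infty$ yields $\kappa\le\ell(a,b)$.

*The conditions $\kappa\le ma$ and $\kappa\le mb$.* For small fixed $\delta>0$ let
$$E=\{x:|x-e_1|\le\delta/N\},\qquad F=\{y:N\le|y|\le2N,\ \delta\le\angle(y,e_1)\le2\delta\}.$$
By (24) and (12), uniformly on $E\times F$ as $N\to\infty$,
$$e^{-i\pi\lambda}K(x,y)=\cot^\lambda\!\theta\,\Big[e^{\omega(v-\pi\lambda/2)}+O(\delta^{1/2})+o(1)\Big].$$
The exponential has norm $1$. Replacing $x$ by $e_1$ changes $v$ by at most $2\delta$, and changes $\omega$ and $\theta$ by $o(1)$. So for $\delta$ small and then $N$ large,
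$$|K(e_1,y)|\ge1,\qquad|K(x,y)-K(e_1,y)|\le\tfrac12|K(e_1,y)|\qquad\text{on }E\times F.$$
The $d^\times$-measures of $E$ and $F$ are comparable to $N^{-m}$ and $1$. Testing on $\mathbf 1_E$ gives $\|T_\kappa\|\gtrsim N^{\kappa-ma}$, so $\kappa\le ma$. The duality in property 3, applied to $T_\kappa$, gives $\kappa\le mb$.

This proves (22) and completes the proof. ∎
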